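# HARNACK'S INEQUALITY FOR ALL REAL FORMS OF A COMPLEX VARIETY

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a non-singular irreducible quasi-projective complex variety of dimension $n$. A real form of $X$ is given by an antiregular involution $\tau$, and its real points form the fixed set $X^\tau$. Put $b(Y)=\dim H^*(Y;\mathbb F_2)$ and $b=b(X)$. The Smith–Thom inequality says that $b(X^\tau)\le b$. For a curve of genus $g$ this is Harnack's bound of $g+1$ ovals.

For curves a bound of the same order holds for all forms together. Natanzon [18] showed that pairwise non-isomorphic dividing forms have at most $2g+30$ ovals in total, and Gromadzki [9] treated forms that need not be dividing. By [17], at most $2(\sqrt g+1)$ forms have real points, and this is attained for infinitely many $g$.

In higher dimensions there can be infinitely many forms [15]. When $\operatorname{Aut}X$ is finite, their number was estimated in terms of this group in [8]. Related finiteness theorems for stabilizers are proved in [3]. We know of no earlier extension of Natanzon's two inequalities in terms of $b$.

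In this paper we extend both to every dimension. Suppose that $\operatorname{Aut}X$ is finite, or that $X$ is projective and $\operatorname{Aut}X$ has finitely many components. This includes all projective varieties of general type and all Fano varieties. An arbitrary projective $X$ is also allowed if we consider only the forms compatible with a fixed polarization. Let $\tau_1,\dots,\tau_k$ be pairwise non-isomorphic forms, $k_0$ of which have real points. We prove that
$$\sum_{i=1}^k b(X^{\tau_i})\le c\,b\,(\log 2b)^{\gamma},\qquad k\le c\,b\,(\log 2b)^{\gamma},\qquad k_0\le c\,\sqrt b\,(\log 2b)^{\gamma},$$
where $c$ and $\gamma$ depend only on $n$. Logarithms are to the base 2.

In contrast with curves, the logarithm in the first inequality cannot be removed. For $n\ge7$ we construct varieties with a finite group of symmetries containing commuting, pairwise non-isomorphic forms such that
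$$\sum_{i=1}^k b(X^{\tau_i})\ge c'\,b\,(\log 2b)^{\lfloor n/7\rfloor/2},$$
with $b$ arbitrarily large. The upper bounds hold for the forms in any finite group of symmetries.

For commuting forms we obtain the upper exponent $8n+1$, so in that case the optimal exponent has order exactly $n$. In general our proof gives $\gamma=O(n^4)$. The examples are quasi-affine, and we do not know whether the logarithm is needed for projective varieties.

The upper bounds are topological and hold for involutions of any manifold. In §1 we bound from below the homology of a free complex over a 2-group. This is effective only for groups of small exponent. In §2 we remove that restriction by covering the involutions of an arbitrary 2-group by suitable subgroups. This takes the place of the reduction to commuting forms through Coxeter groups in [18]. In §3 we prove the inequalities and construct the examples.

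## 1. Homology of free complexes

Let $\mathbb F$ be a field of characteristic 2, $H$ a finite 2-group, and $I\subset\mathbb FH$ the augmentation ideal. Denote by $L(H)$ the least $L$ with $I^L=0$. For example, $L((\mathbb Z/2)^r)=r+1$. We write $\gamma_i(H)$ for the lower central series.

**Lemma 1.1.** *1) If $N$ is normal in $H$, then $L(H)\le L(N)L(H/N)$. 2) If $H\ne1$, then $L(H)\le(\log|H|)^2\exp H$.*

*Proof:* 1) The ideal $I^{L(H/N)}$ lies in the ideal generated by the augmentation ideal of $N$. The $L(N)$-th power of the latter is zero.

2) By the theorems of Jennings and Lazard [5, Ch. 11, 12],
$$L(H)=1+\sum_j j\log|D_j/D_{j+1}|,\qquad D_j=\prod_{i2^a\ge j}\gamma_i(H)^{2^a}.$$
Here $D_j=1$ for $j>\frac12\log|H|\cdot\exp H$. $\square$

For a complex $C$, let $\beta(C)$ be the total dimension of its cohomology.

**Theorem 1.1.** *Let $C$ be a complex of free $\mathbb FH$-modules concentrated in $s+1$ consecutive degrees, where $s\ge1$ and $\beta(C)<\infty$. Then*
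$$|H|\,\beta(C\otimes_H\mathbb F)\le c_s\,L(H)^{4s+1}\beta(C),$$
*where $c_s$ depends only on $s$.*

Lower bounds of a similar kind for the first homology of elementary abelian coverings are due to Lackenby [14]. The use of a bundle whose twists each have at most one non-zero cohomology group comes from Eisenbud and Schreyer [6]. Their theory was applied to torus actions in [20].

*Proof:* Put $L=L(H)$. The constant $c_s$ may change from line to line.

*Step 1. A family of free modules.* Choose a decomposition $\mathbb FH=\bigoplus_{0\le j<L}R_j$ with $I^j=\bigoplus_{i\ge j}R_i$. Left multiplication by $g\in H$ has the form $1+\sum_{i\ge1}g_i$, where $g_iR_j\subset R_{j+i}$.

Let $z_0,\dots,z_{2s}$ be coordinates on $\mathbb P^{2s}$ over $\mathbb F$. Denote by $\mathcal R_a$ the bundle $\bigoplus_jR_j\otimes\mathcal O(j)$, on which $g$ acts as $1+\sum_i g_iz_a^i$. On $U_a=\{z_a\neq0\}$, trivialize $\mathcal O(j)$ by $z_a^j$. Then these operators become the regular representation. In particular, they define an action of $H$ on $\mathcal R_a$. Put
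$$\mathcal Q=\mathcal R_0\otimes\dots\otimes\mathcal R_{2s}=\bigoplus_{0\le j<(2s+1)L}V_j\otimes\mathcal O(j),\qquad v=\sum_j\dim V_j .$$
The diagonal action preserves the subbundles $\mathcal Q_{\ge j}=\bigoplus_{i\ge j}V_i\otimes\mathcal O(i)$ and is trivial on their successive quotients.

For a vector bundle $\mathcal E$ with trivial action, let $Q(\mathcal E)$ be the Čech complex of $\mathcal Q\otimes\mathcal E$ for the covering $\{U_a\}$. Over $U_a$ one tensor factor is the regular representation. Hence $Q(\mathcal E)$ is a bounded complex of free $\mathbb FH$-modules. Put
$$\nu(\mathcal E)=\beta(C\otimes_HQ(\mathcal E)).$$
The functor $Q$ is exact. So in a short exact sequence of bundles, each value of $\nu$ is at most the sum of the other two.

*Step 2. Line bundles.* Let $0\le i\le2s$. Then $Q(\mathcal O(i))$ is a finite right resolution of $H^0(\mathcal Q(i))$ by free modules. It splits, so $H^0(\mathcal Q(i))$ is projective and therefore free. Thus
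$$\nu(\mathcal O(i))=\frac{h^0(\mathcal Q(i))}{|H|}\,\beta(C)\le c_sL^{2s}\frac{v\,\beta(C)}{|H|}.$$

*Step 3. An upper bound.* Choose $t$ with $\dim V_t\ge v/((2s+1)L)$, and put $\mathcal E=\Omega^s(-t)$. By Bott's formula, $\mathcal E^\vee=\Omega^s(2s+1+t)$ is 0-regular and $h^0(\mathcal E^\vee)\le c_sL^{2s}$. A 0-regular bundle has a canonical resolution [19, §8]
$$0\to\mathcal O(-2s)^{a_{2s}}\to\dots\to\mathcal O(-1)^{a_1}\to\mathcal O^{a_0}\to\mathcal E^\vee\to0 .$$
Here $a_0=h^0(\mathcal E^\vee)$. Also $a_{i+1}$ is the dimension of the space of sections of a subsheaf of $\mathcal O(1)^{a_i}$, so $a_{i+1}\le(2s+1)a_i$. Dualizing and using Step 2, we get
$$\nu(\mathcal E)\le\sum_i a_i\,\nu(\mathcal O(i))\le c_sL^{4s}\frac{v\,\beta(C)}{|H|}.$$

*Step 4. A lower bound.* For $0<q<2s$, the only non-zero group $H^q(\Omega^s(j))$ is $H^s(\Omega^s)=\mathbb F$. Therefore $Q(\mathcal E)$ has cohomology only in degrees $0,s,2s$. The equivariant maps
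$$\mathcal Q\leftarrow\mathcal Q_{\ge t}\to V_t\otimes\mathcal O(t)$$
identify its cohomology in degree $s$ with the trivial module $V_t$.

Consider the spectral sequence with $E_1^{p,q}=C^p\otimes_HH^q(Q(\mathcal E))$. A differential between two different non-zero rows changes $p$ by at least $s+1$, and so vanishes. Consequently
$$\nu(\mathcal E)\ge\dim V_t\cdot\beta(C\otimes_H\mathbb F).$$
Comparison with Step 3 proves the theorem. $\square$

## 2. Involutions in finite 2-groups

The *rank* of a finite group is the least $d$ such that every subgroup is generated by $d$ elements. We write $\sigma^G$ for the conjugacy class of $\sigma$. Bounds like the next one are known (see [12]). We include a proof of the form we need.

**Lemma 2.1.** *Let $K$ be a finite 2-group of class $l\ge1$, and let $e=\exp(K/Z(K))$. Then $\exp[K,K]\le el$.*

*Proof:* Write $\gamma_a=\gamma_a(K)$. For $1\le a\le l$ put $E_a=e\,2^{\lfloor\log(l/a)\rfloor}$. We show by descending induction that $\exp\gamma_{a+1}$ divides $E=E_a$.

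Let $x\in\gamma_a$ and $y\in\gamma_{a+1}$. The Hall–Petrescu formula [5, App. A] gives
$$x^Ey^E=(xy)^E\prod_{i=2}^E u_i^{\binom Ei},\qquad u_i\in\gamma_i(\langle x,y\rangle)\subset\gamma_{ia+1}.$$
If $ia>l$, then $u_i=1$. Otherwise $E_{ia}$ divides $\binom Ei$, because $\binom Ei$ is divisible by $E/2^{w}$, where $2^w$ is the 2-part of $i$. Thus $x^Ey^E=(xy)^E$.

Take $y=[x,g]$ with $g\in K$. Then $xy$ is conjugate to $x$ and $x^E$ is central, so $y^E=1$. Hence the $E$-th power map on $\gamma_{a+1}$ is a homomorphism that kills a set of generators. $\square$

Fix an integer $\mu\ge1$, put $h=4\mu+1$, and let $d\ge2^{h^2}$ be a power of 2. Given a normal subgroup $N\subset G$, call $\sigma\in G$ *thin* if
$$\sigma^2=1\quad\text{and}\quad|\sigma^G\cap\sigma N|\le d^\mu .$$

**Lemma 2.2.** *Every finite 2-group $G$ of rank at most $d$ has a normal subgroup $N$ such that $L(N)\le d^{19}$ and the images of the thin elements form at most $d^{4h^2}$ conjugacy classes of $G/N$.*

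*Proof:* *Step 1. Construction of $N$.* Let $A$ be a maximal abelian normal subgroup, so that $C_G(A)=A$. We write $A$ additively and denote by $A[j]$ the kernel of multiplication by $j$. Put $Z=d^2A$ and $K=C_G(Z)$.

For $g\in K$, the endomorphism $g-1$ maps $A$ into $A[d^2]$. Hence $|K/A|\le d^{2d^2}$. Also $|A/Z|\le d^{2d}$. So $\log|K/Z|\le d^3/2$, and $K$ has class at most $d^3$.

An element $g\in K$ is unipotent on $A/2A$, so $g^d$ acts trivially there. In the identity
$$g^{d^3}-1=(g^d-1)\prod_{0\le j<2\log d}(1+g^{2^jd})$$
each factor under the product sign maps $A$ into $2A$. The product therefore maps $A$ into $Z$, which is killed by $g^d-1$. Thus
$$g^{d^3}\in A\qquad\text{for all } g\in K.\tag{2.1}$$
It follows that $\exp(K/Z)\le d^5$. By Lemma 2.1, $\exp[K,K]\le d^8$.

Let $N$ be generated by the elements of $K$ of order dividing $d^5$. It is normal in $G$ and contains $A[d]$. We have $\exp N\le d^{13}$ and
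$$\log|N|\le d^3/2+13d\log d\le d^3.$$
Lemma 1.1 gives $L(N)\le d^{19}$.

*Step 2. Matrices of small rank.* Let $\sigma$ be thin and $B=(\sigma-1)A$. The conjugates of $\sigma$ by $A[d]$ lie in $\sigma N$, so $|(\sigma-1)A[d]|\le d^\mu$. Since $\sigma=-1$ on $B$, the group $(\sigma-1)A[d]$ contains $2(B[d])$. The order of the latter is at least $(d/2)^{\operatorname{rank}(dB)}$. Hence $\operatorname{rank}(dB)\le2\mu$.

Put $A_1=dA$ and $e=\operatorname{rank}A_1\le d$. Fix a surjection $\mathbb Z_2^e\to A_1$, where $\mathbb Z_2$ is the ring of 2-adic integers. The group $(\sigma-1)A_1=dB$ is generated by $2\mu$ elements. So we can lift the action of each thin $\sigma$ to a matrix $\tilde\sigma$ with $\operatorname{rank}(\tilde\sigma-1)\le2\mu$. This matrix is invertible modulo 2, and hence lies in $GL_e(\mathbb Z_2)$.

For thin $\sigma,\tau$, the matrix $Y=\tilde\sigma^{-1}\tilde\tau-1$ has rank at most $h-1$. Put
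$$f_{\sigma\tau}(x)=(x-1)^{h-e}\det(x-\tilde\sigma^{-1}\tilde\tau)=\sum_{i=0}^{h-1}(-1)^i\operatorname{tr}(\Lambda^iY)\,(x-1)^{h-i}.$$
This is a monic polynomial of degree $h$ over $\mathbb Z_2$. Its roots $\lambda_1,\dots,\lambda_h$ are units, and one of them is 1. By the Cayley–Hamilton theorem on the image of $Y$, it annihilates $\tilde\sigma^{-1}\tilde\tau$. Hence it annihilates the action of $\sigma\tau$ on $A_1$. Define
$$\varphi(\sigma,\tau)=\prod_{i,j=1}^h(\lambda_i+\lambda_j)\in\mathbb Z_2 .$$
Say that $\tau$ is *near* $\sigma$ if $\varphi(\sigma,\tau)\not\equiv0\pmod{2^{h^2+1}}$. The relation is reflexive, since $\varphi(\sigma,\sigma)=2^{h^2}$. It is symmetric, since the roots of $f_{\tau\sigma}$ are the $\lambda_i^{-1}$.

*Step 3. Centres.* We use the polynomial argument familiar from sets with few distances [13]. Go through the thin elements in order of non-decreasing class size. Call an element a *centre* if it is not near an earlier centre. Then every thin $\tau$ is near a centre $\sigma$ with $|\sigma^G|\le|\tau^G|$. Assign $\tau$ to one such centre.

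The matrix $2^{-h^2}\varphi(\sigma,\sigma')$, indexed by the centres, is the identity modulo 2 and so is non-singular. On the other hand, $\varphi$ is a symmetric polynomial of degree $h^2$ in the $\lambda_i-1$. For fixed $\sigma$ it is therefore a polynomial of degree at most $h^2$ in the entries of $\tilde\tau$. Such polynomials form a space of dimension at most $(e^2+1)^{h^2}$. So there are at most $d^{3h^2}$ centres.

*Step 4. Uniqueness of square roots.* Let $\tau,\tau'$ be near $\sigma$. Put $f=f_{\sigma\tau}$ and $f_1=f_{\sigma\tau'}$. We claim that
$$\tau\sigma\tau=\tau'\sigma\tau'\ \text{ and }\ f\equiv f_1\pmod{2^{h^2+1}}\quad\Longrightarrow\quad\tau N=\tau'N.\tag{2.2}$$

Put $\rho=\sigma\tau$ and $\rho_1=\sigma\tau'$, so that $\rho^2=\rho_1^2$. The endomorphism $\delta=\rho-\rho_1$ of $A_1$ satisfies $\rho\delta=-\delta\rho_1$. Hence
$$f(\rho)\delta=0,\qquad f_1(-\rho)\delta=\delta f_1(\rho_1)=0.$$
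The resultant of $f(x)$ and $f_1(-x)$ is congruent to $\pm\varphi(\sigma,\tau)$ modulo $2^{h^2+1}$, so it divides $d$. It lies in the ideal generated by these two polynomials. Thus $d\delta=0$, which means that $g=\rho^{-1}\rho_1=\tau\tau'$ belongs to $K$.

The equality $\rho^2=(\rho g)^2$ says that $\rho$ inverts $g$. By (2.1), $a=g^{d^4}$ lies in $A_1$. Since $\rho a=-a$, we get $f(-1)a=0$. As 1 is a root of $f$, the number $f(-1)=\pm\prod_j(1+\lambda_j)$ divides $\varphi(\sigma,\tau)$, and hence divides $d$. So $g^{d^5}=1$ and $g\in N$. This proves (2.2).

*Step 5. Counting.* There are at most $2^{h(h^2+1)}\le d^{h+1}$ possible residues of $f_{\sigma\tau}$, and $\tau\sigma\tau\in\sigma^G$. By (2.2), the elements assigned to a centre $\sigma$ have at most $d^{h+1}|\sigma^G|$ images in $G/N$. The conjugacy class of each such image $\tau N$ has size
$$\frac{|\tau^G|}{|\tau^G\cap\tau N|}\ge d^{-\mu}|\sigma^G| .$$
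The number of classes in a conjugation-invariant set is the sum, over its elements, of the reciprocals of their class sizes. In our case it is at most $d^{3h^2+h+1+\mu}\le d^{4h^2}$. $\square$

**Theorem 2.1.** *Let $G$ be a finite 2-group of rank at most $d$. There are families $\mathcal H_0,\mathcal H_1,\dots$ of subgroups such that:*

*1) $|\mathcal H_j|\le d^{4h^2}$, and $L(H)\le2d^{19(j+1)}$ for $H\in\mathcal H_j$;*

*2) for each involution $\sigma\in G$ there are $j$ and $H\in\mathcal H_j$ with $|\sigma^G\cap H|\ge d^{\mu j}$.*

*Proof:* Put $N_0=1$, and let $N_{j+1}/N_j$ be the subgroup of $G/N_j$ given by Lemma 2.2. Take one element from each class of $G/N_{j+1}$ that comes from a thin element of $G/N_j$. Let $\mathcal H_j$ consist of the preimages in $G$ of the subgroups generated by these elements, one for each. Then 1) follows from Lemmas 1.1 and 2.2.

Let $n_i$ be the class size of $\sigma$ in $G/N_i$. The image of $\sigma$ in $G/N_i$ is thin exactly when $n_i/n_{i+1}\le d^\mu$. Let $j$ be the first index for which this holds. Then
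$$|\sigma^G\cap\sigma N_j|=n_0/n_j\ge d^{\mu j},$$
and a conjugate of $\sigma N_j$ lies in a member of $\mathcal H_j$. $\square$

## 3. Total Betti number of real forms

Let $M$ be a connected smooth manifold without boundary, of dimension $m\ge1$, with $b=b(M)<\infty$. Until the end of the proof of Theorem 3.1, the letter $c$ denotes constants depending only on $m$.

We use Smith's inequality $b(Y^\sigma)\le b(Y)$ for smooth involutions [2, Ch. III]. We also use the following consequence of the Serre spectral sequence. Let $Y\to B$ be a fibration with fibre $\Phi$, whose monodromy on $H^*(\Phi;\mathbb F_2)$ is a finite 2-group. Then
$$b_{\le j}(Y)\le b(\Phi)\,b_{\le j}(B),\tag{3.1}$$
where $b_{\le j}$ counts only degrees at most $j$. Indeed, the local coefficients are filtered by constant ones.

Let $H$ be a finite 2-group of diffeomorphisms of $M$. Choose an invariant metric and let $F$ be the bundle of orthonormal frames. The group $H$ acts freely on $F$ and commutes with the right action of $O(m)$. Put
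$$s=\dim F=m(m+1)/2,\qquad\kappa=4s+1,\qquad w(H)=|H|\,b(H\backslash F).$$
Clearly $|H|\le w(H)$.

**Lemma 3.1.** *We have $w(H)\le c\,L(H)^\kappa b$. If $H\cong(\mathbb Z/2)^r$, then $r\le c\log2b$ and $w(H)\le c\,(r+1)^{4m+1}b$.*

*Proof:* By (3.1), $b(F)\le cb$. Theorem 1.1, applied to the chain complex of an invariant triangulation of $F$, gives the first inequality. For $H\cong(\mathbb Z/2)^r$ it yields $2^r\le c(r+1)^\kappa b$, so $r\le c\log2b$. It also proves the last inequality when $r\le m$.

Let $r>m$ and $\mathbb F=\overline{\mathbb F}_2$. Each stabilizer $H_x$, $x\in M$, has rank at most $m$. Choose $u_1,\dots,u_r\in I$ giving a basis of $I/I^2=H\otimes\mathbb F$, such that the span of $u_1,\dots,u_{r-m}$ meets every $H_x\otimes\mathbb F$ in zero. All $u_i^2$ vanish. So $\mathbb FH=\Lambda'\otimes\Lambda''$, where $\Lambda'$ is generated by the first $r-m$ elements and $\Lambda''$ by the others. Both are isomorphic to group algebras of elementary abelian groups.

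Every module $\mathbb F[H/H_x]$ is free over $\Lambda'$. Thus the chain complex $C$ of an equivariant triangulation of $M$ is free over $\Lambda'$. Theorem 1.1 gives
$$2^r\beta(C\otimes_{\Lambda'}\mathbb F)\le c(r+1)^{4m+1}b.$$
The homology of the Borel construction $M_H$ is $\operatorname{Tor}^{\Lambda''}(C\otimes_{\Lambda'}\mathbb F,\mathbb F)$. Hence $b_{\le s}(M_H)\le c\,\beta(C\otimes_{\Lambda'}\mathbb F)$. Finally, $H\backslash F$ is homotopy equivalent to a principal $O(m)$-bundle over $M_H$, and we apply (3.1). $\square$

**Lemma 3.2.** *The sum of $b(M^\sigma)$ over all involutions $\sigma\in H$ is at most $c\,w(H)$. At most $m\,w(H)/|H|$ conjugacy classes of involutions of $H$ have fixed points.*

*Proof:* For $1\le a\le m$, let $s_a\in O(m)$ be diagonal with $a$ entries $-1$ and $m-a$ entries $1$. Let $Y_a$ be the fixed set of $s_a$ in $H\backslash F$. By Smith's inequality, $b(Y_a)\le w(H)/|H|$.

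The preimage of $Y_a$ in $F$ is the disjoint union, over the involutions $\sigma\in H$, of the closed sets
$$F_{\sigma,a}=\{f\in F\mid\sigma f=fs_a\}.$$
Therefore $\sum_\sigma b(F_{\sigma,a})\le w(H)$ by (3.1).

The set $F_{\sigma,a}$ is a principal $O(a)\times O(m-a)$-bundle over the union $M_a^\sigma$ of the components of $M^\sigma$ of codimension $a$. So, up to homotopy, $M_a^\sigma$ fibres over $B(O(a)\times O(m-a))$ with fibre $F_{\sigma,a}$. By (3.1), $b(M^\sigma_a)\le c\,b(F_{\sigma,a})$. Summing over $a$ proves the first statement.

For the second, the sets $F_{\sigma,a}$ of non-conjugate involutions have disjoint images in $Y_a$, and these images are open and closed. $\square$

**Lemma 3.3.** *A compact Lie group $W$ has a finite 2-subgroup that meets every conjugacy class of involutions.*

*Proof:* Every involution normalizes a maximal torus [1]. So it is conjugate into the normalizer of a fixed maximal torus $T$. This normalizer equals $T\Phi$ for a finite subgroup $\Phi$, since its extension class comes from a finite subgroup of $T$.

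Write an involution as $u^2\phi$ with $u\in T$ and $\phi\in\Phi$. It is conjugate to $t\phi$, where $t=u\cdot\phi u\phi^{-1}$. Since $\phi^2\in T$, the element $t$ commutes with $\phi$. Thus $t^2=\phi^{-2}$ and $t^{2|\Phi|}=1$. It remains to take a Sylow 2-subgroup of the finite group $T[2|\Phi|]\,\Phi$. $\square$

**Theorem 3.1.** *Let a compact Lie group $W$, for example a finite group, act smoothly and effectively on $M$. Let $\sigma_1,\dots,\sigma_k\in W$ be pairwise non-conjugate involutions, $k_0$ of which have fixed points. Then*
$$\sum_{i=1}^kb(M^{\sigma_i})\le c\,b(\log2b)^\gamma,\qquad k\le c\,b(\log2b)^\gamma,\qquad k_0\le c\sqrt b\,(\log2b)^\gamma,$$
*where $c$ and $\gamma=O(m^4)$ depend only on $m$. If the $\sigma_i$ commute, the first inequality holds with $\gamma=4m+1$.*

*Proof:* The last statement follows from Lemmas 3.1 and 3.2, applied to the group generated by the $\sigma_i$.

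In general, Lemma 3.3 allows us to replace $W$ by a finite 2-group $G$. By Lemma 3.1, its elementary abelian subgroups have rank at most $r=c\log2b$. A finite group with this property has rank at most $r^2/2+2r+1$ ([10]; see also [3, §3]).

Put $\mu=19\kappa+1$ and $h=4\mu+1$. Let $d$ be the least power of 2 that is at least $2^{h^2}$ and at least the rank of $G$. Then $d\le c(\log2b)^2$.

By Theorem 2.1, we can assign each $\sigma_i$ to a pair $(j,H)$ with $H\in\mathcal H_j$ and $|\sigma_i^G\cap H|\ge d^{\mu j}$. For such a pair, Lemma 3.1 gives
$$d^{-\mu j}w(H)\le c\,d^{19\kappa-j}\,b.\tag{3.2}$$

Fix a pair. Let $k'$ be the number of involutions assigned to it, let $k_0'$ be the number of those with fixed points, and let $S'$ be the sum of their numbers $b(M^{\sigma_i})$. Lemma 3.2 and a count of elements of $H$ give
$$S'\le c\,d^{-\mu j}w(H),\qquad k'\le d^{-\mu j}|H|,\qquad k_0'\le m\,w(H)/|H|.$$
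Since $|H|\le w(H)$ and $k'_0\le k'$, each of $S'$, $k'$ and $(k_0')^2$ is at most $c\,d^{19\kappa-j}b$ by (3.2).

There are at most $d^{4h^2}$ pairs for each $j$. Summing the geometric series proves the theorem with $\gamma=8h^2+38\kappa$. $\square$

We turn to the examples. They glue copies of one chamber along mirrors, as in [4]. The saving of $\sqrt r$ comes from the concentration of binomial coefficients, as in the free complexes of Iyengar and Walker [11].

**Lemma 3.4.** *Let $r\ge2$, let $N_1,\dots,N_r$ be positive even integers between $N$ and $2N$, and put $B=9r^44^r$. There is a non-singular irreducible quasi-affine variety $X$ of dimension 7 with commuting antiregular involutions $\tau_1,\dots,\tau_r$ such that*
$$b(X)\le B+2^r(3+N\sqrt r),\qquad|b(X^{\tau_i})-2^{r-1}N_i|\le B.$$

*Proof:* Let $b'$ denote the total dimension of Borel–Moore homology modulo 2. It equals $b$ for manifolds. For a space, a closed subset and its complement, each value of $b'$ is at most the sum of the other two. All varieties and maps below are defined over $\mathbb R$.

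*Step 1. The ambient variety.* Let $Y$ be the surface in $\mathbb C^{r+2}$, with coordinates $(t,w,y_1,\dots,y_r)$, given by
$$y_i^2=w-2it+i^2,\qquad i=1,\dots,r.$$
The branch lines in the $(t,w)$-plane meet transversally, and no three are concurrent. So $Y$ is non-singular and irreducible. The group $E=(\mathbb Z/2)^r$ acts on $Y$, with the generator $g_i$ changing the sign of $y_i$.

The Betti numbers of the strata of the line arrangement add up to $1+2r^2$. By (3.1), $b(Y)\le3r^22^r$. Put $Z=Y\times Y\times\mathbb C^3$, with $E$ acting diagonally on the first two factors. Then $b(Z)\le B$.

*Step 2. A matrix.* Put $a=\frac12\sum N_i$, and divide $\{1,\dots,2a\}$ into blocks of sizes $N_1,\dots,N_r$. Let $(\epsilon_{j\alpha})$ be an $a\times2a$ matrix with entries $0,1$. For $J\subset\{1,\dots,r\}$, delete the columns in the blocks indexed by $J$. There remain $n_J=\sum_{i\notin J}N_i$ columns. Let $\rho_J$ be their rank over $\mathbb F_2$.

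A random linear map $\mathbb F_2^p\to\mathbb F_2^q$ with $p\le q$ kills on average fewer than one non-zero vector. So for a random matrix the mean of $\min(a,n_J)-\rho_J$ is at most 1. Also, the mean of $(a-n_J)^2$ over $J$ is $\frac14\sum N_i^2\le rN^2$. We may therefore choose the matrix so that
$$\sum_J(1+a+n_J-2\rho_J)\le2^r(3+N\sqrt r).\tag{3.3}$$

*Step 3. The chamber.* Put $q(x)=\prod_{j=1}^a(x-j)$. Choose a real polynomial $p(x,u)$ with $p(j,u)=\prod_\alpha(u-\alpha)^{\epsilon_{j\alpha}}$ for all $j$. Consider the surface of Danielewski type
$$S=\{(x,u,z)\in\mathbb C^3\mid q(x)z=p(x,u)\}.$$
It is non-singular. It consists of the open set $U=\{q\ne0\}\cong(\mathbb C\setminus\{1,\dots,a\})\times\mathbb C$ and the lines $\{x=j,\ u=\alpha\}$ with $\epsilon_{j\alpha}=1$. The function $x-j$ vanishes to first order on each such line.

The finite map $\pi=(q(x),xq(x),u,z):S\to\mathbb C^4$ embeds $U$. It maps each of these lines isomorphically onto $\ell_\alpha=\{(0,0,\alpha)\}\times\mathbb C$. Put $V=\pi(S)\cup\bigcup_\alpha\ell_\alpha$. Let $V_i$ be the union of the lines $\ell_\alpha$ with $\alpha$ in the $i$-th block, and put $V_J=\bigcup_{i\in J}V_i$.

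The Borel–Moore homology of $U$ is $\mathbb F_2$ in degree 4 and $H^1(U)=\mathbb F_2^a$ in degree 3. The latter has a basis given by the functions $x-j$. The boundary of the $j$-th class is the image of the divisor of $x-j$, namely $\sum_\alpha\epsilon_{j\alpha}[\ell_\alpha]$. The exact sequence for the open set $U\subset V\setminus V_J$ now gives
$$b'(V\setminus V_J)=1+a+n_J-2\rho_J.\tag{3.4}$$

*Step 4. Gluing.* Choose a real polynomial $\theta$ with $\theta(\alpha)=i$ for $\alpha$ in the $i$-th block. Put $\eta(t)=(t,t^2,t-1,\dots,t-r)\in Y$, and define $\iota:\mathbb C^4\to Z$ by
$$\iota(v_0,v_1,u,z)=\bigl(\eta(\theta(u)),\ \eta(\theta(u)+v_0),\ v_1,u,z\bigr).$$
This map has an $E$-invariant left inverse. So it is a closed embedding, and its image meets each orbit at most once. For $v\in V$, the stabilizer of $\iota(v)$ is $\{1,g_i\}$ if $v\in V_i$, and is trivial otherwise. Put
$$\widetilde V=E\,\iota(V),\qquad X=Z\setminus\widetilde V.$$

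Write $g_J=\prod_{i\in J}g_i$, and add the closed sets $g_J\iota(V)$ one at a time in order of increasing $|J|$. The new part at step $J$ is isomorphic to $V\setminus V_J$. By (3.3) and (3.4), $b'(\widetilde V)\le2^r(3+N\sqrt r)$. This gives the bound for $b(X)$.

Let $\tau_i$ be the composition of $g_i$ with complex conjugation. A point $g_J\iota(v)$ of $\widetilde V$ is fixed by $\tau_i$ exactly when $v$ is a real point of $V_i$. Thus $\widetilde V^{\tau_i}$ consists of $2^{r-1}N_i$ disjoint real lines. Since $b(Z^{\tau_i})\le B$, the second inequality follows. $\square$

**Theorem 3.2.** *For every $n\ge7$ there is $c'>0$ with the following property. There are non-singular irreducible quasi-affine varieties $X$ of dimension $n$, with $b=b(X)$ arbitrarily large, having commuting, pairwise non-isomorphic real forms $\tau_1,\dots,\tau_k$ such that*
$$\sum_{i=1}^kb(X^{\tau_i})\ge c'\,b\,(\log2b)^{\lfloor n/7\rfloor/2}.$$

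*Proof:* Put $e=\lfloor n/7\rfloor$, $T=8^r$ and $N=T^{e+1}$, and let $r\to\infty$. For $l=1,\dots,e$, let $X_l$ be given by Lemma 3.4 with $N_i=N(1+iT^{-l})$. Then
$$b(X_l)\le2^{r+1}N\sqrt r,\qquad b(X_l^{\tau_i})=2^{r-1}N\bigl(1+iT^{-l}+o(T^{-e})\bigr).$$
Take $X=X_1\times\dots\times X_e\times\mathbb C^{n-7e}$. On it take the $r^e$ commuting involutions $\tau_{i_1}\times\dots\times\tau_{i_e}$, with complex conjugation on the last factor.

Suppose two tuples of indices first differ at place $l$. Then the ratio of the Betti numbers of their real loci is
$$1+(i_l-i'_l+o(1))T^{-l}\ne1.$$
So for large $r$ the forms are pairwise non-isomorphic. The sum of their Betti numbers is at least
$$(r2^{r-2}N)^e\ge(\sqrt r/8)^e\,b.$$
Finally, $\log2b=O(r)$, and $b\to\infty$ by Smith's inequality. $\square$

**Corollary 3.1.** *Let $X$ be a non-singular irreducible quasi-projective complex variety of dimension $n\ge1$, and let $b=b(X)$. Let $\tau_1,\dots,\tau_k$ be pairwise non-isomorphic real forms, $k_0$ of which have real points. Assume one of the following:*

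*1) the $\tau_i$ generate a finite group, as they do when $\operatorname{Aut}X$ is finite;*

*2) $X$ is projective and $\operatorname{Aut}X$ has finitely many components;*

*3) $X$ is projective and there is a Kähler class $\omega$ with $\tau_i^*\omega=-\omega$ for all $i$.*

*Then, with $c$ and $\gamma$ depending only on $n$,*
$$\sum_{i=1}^kb(X^{\tau_i})\le c\,b(\log2b)^\gamma,\qquad k\le c\,b(\log2b)^\gamma,\qquad k_0\le c\sqrt b\,(\log2b)^\gamma .$$
*For commuting forms the first inequality holds with $\gamma=8n+1$. For $n\ge7$ it fails with any $\gamma<\lfloor n/7\rfloor/2$, even for commuting forms. The exponent $1/2$ of $b$ in the third inequality cannot be lowered.*

*Proof:* Non-isomorphic forms are not conjugate by a regular automorphism. They are not conjugate by an antiregular automorphism $g$ either, since $g$ and $g\tau_i$ conjugate $\tau_i$ in the same way. In case 1) we apply Theorem 3.1 with $m=2n$.

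In case 2), the holomorphic and antiholomorphic automorphisms form a Lie group with finitely many components. In case 3), the same is true of the group generated by $\tau_1$ and the holomorphic automorphisms preserving $\omega$, by the theorem of Fujiki and Lieberman [7, 16]. In both cases the group contains all the $\tau_i$, and each is conjugate into a fixed maximal compact subgroup. Theorem 3.1 applies again.

The lower bound for $\gamma$ is Theorem 3.2. For the last statement, take the products of $\mathbb P^{n-1}$ with the curves of [17] that have $2(\sqrt g+1)$ forms with real points. $\square$
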